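\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Canon Permutations by Swapping and Rotating Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Elizalde, the descent polynomial of canon permutations is the product of an
Eulerian polynomial and a generalized Narayana polynomial. Beck and Deligeorgaki used the theory
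of $(P,\omega)$-partitions to extend this factorization to the canon labelings of $P\times[n]$
for any poset $P$, and to show that the product is palindromic when $P$ is graded. We give a
short, self-contained proof of their theorem from two elementary moves on labelings: swapping two
consecutive labels, and rotating the largest labels to the bottom. The same two moves give
explicit bijections for the palindromicity of the descent polynomials of graded posets and of
dissonant canon permutations.
\end{abstract}

\maketitle

\section{Introduction}

Arrange $m$ copies of each letter of $[n]:=\{1,\dots,n\}$ in a word. The word is a \emph{canon
permutation} if the first copies, the second copies, and so on, all spell the same permutation
$\sigma\in S_n$. For example, $223123131$ is a canon permutation with $\sigma=231$. A
\emph{descent} of a word is a position whose entry is larger than the next one. We write $\des$
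for the number of descents, and $A_n(x):=\sum_{\sigma\in S_n}x^{\des(\sigma)}$ for the Eulerian
polynomial. Elizalde \cite{E1,E2} discovered that the descent polynomial of canon permutations is
$A_n(x)$ times a generalized Narayana polynomial, and hence is \emph{palindromic}: its
coefficients read the same in both directions.

Beck and Deligeorgaki \cite{BD} placed this result in the following setting. Let $P$ be a poset
with $m\ge1$ elements, and let $\omega:P\to[m]$ be a bijection. Each $\sigma\in S_n$ determines
the \emph{canon labeling}
\[
  (\omega\times\sigma)(p,j):=\omega(p)+(\sigma(j)-1)\,m
\]
of the product of $P$ with the chain $[n]$. The \emph{canon polynomial} is
\[
  C_n^{P,\omega}(x):=\sum_{\sigma\in S_n}\ \sum_{\pi\in\cL(P\times[n])}
  x^{\des_{\omega\times\sigma}(\pi)} ,
\]
where $\cL(P\times[n])$ is the set of linear extensions, and $\des_{\omega\times\sigma}(\pi)$
counts the descents in the word of labels of $\pi$. When $P=[m]$ and $\omega=\id$, replacing each
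$(p,j)$ by the letter $\sigma(j)$ turns the pairs $(\sigma,\pi)$ into the canon permutations and
preserves descents. A labeling is \emph{natural} if it is order preserving, and a poset is
\emph{graded} (of \emph{rank} $r$) if all its maximal chains have the same number $r$ of covers.

\begin{theorem}[Beck--Deligeorgaki {\cite[Theorem~1.2]{BD}}]\label{thm:main}
If $\omega$ is natural, then
\[
  C_n^{P,\omega}(x)=A_n(x)\,h^*_{P\times[n]}(x)\,.
\]
If in addition $P$ is graded, this polynomial is palindromic.
\end{theorem}

The second factor is the $h^*$-polynomial of $P\times[n]$, whose definition we recall in
Section~\ref{sec:canon}. We will also prove the more general version \cite[Theorem~3.5]{BD}, in
which $\omega$ need not be natural (Theorem~\ref{thm:general} below).

The proof in \cite{BD} counts the descents on the maximal chains of $P\times[n]$ and then invokes
three results: Stanley's generating function for the $(P,\omega)$-partitions of an arbitrarily
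labeled poset \cite{S1,S2}; the shift theorem of Stembridge \cite[Theorem~4.1]{St} (see also
Br\"and\'en \cite[Corollary~2.4]{B}), which compares the order polynomials of two labelings; and
Stanley's theorem that graded posets have palindromic $h^*$-polynomials
\cite[Corollary~3.15.18]{S2}. We keep the count on maximal chains and replace these results by two
observations on linear extensions, each proved in a few lines. No labeled order polynomials and no
reciprocity theorem are needed. Order-preserving maps appear only once, for a natural labeling, to
match the second factor with the definition of $h^*$.

The closest precursor of our argument is Elizalde's bijective proof for a chain $P$
\cite[Section~4]{E2}, which also has two stages: it first rearranges $\sigma$ without changing its
descent set, and then removes the descents one at a time. Each stage there is a rewriting rule on
blocks of tableau words, verified by cases, and palindromicity takes a separate construction
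\cite{E3}. We relabel single elements instead of whole copies of $P$. The first stage then becomes
an exchange of two neighbors, the second stage becomes the identity map, and the argument applies
to every $P$ and gives palindromicity as well.\footnote{Elizalde's bijections also keep track of
plateaux. This refinement is not part of Theorem~\ref{thm:main}, and we do not reprove it.}

Section~\ref{sec:moves} introduces the two moves, and Section~\ref{sec:canon} deduces
Theorem~\ref{thm:main}. Section~\ref{sec:bij}, which is not needed for the proof, records two
further bijections that come with it.

\section{Swapping and Rotating Labels}\label{sec:moves}

Let $Q$ be a poset with $N\ge1$ elements. Only the relative order of labels will matter, so we
call any injection $\lambda:Q\to\mathbb Z$ a \emph{labeling}. For a word $w$ in the elements of
$Q$, let $\des_\lambda(w)$ be the number of descents in its word of labels. We regard linear
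extensions and maximal chains as words, read from the bottom up, and set
\[
  W_\lambda(x):=\sum_{\pi\in\cL(Q)}x^{\des_\lambda(\pi)} .
\]
A cover $p\prec q$ is \emph{descending} if $\lambda(p)>\lambda(q)$.

\begin{lemma}[Swapping]\label{lem:swap}
If $\lambda$ and $\mu$ have the same descending covers, then $W_\lambda(x)=W_\mu(x)$.
\end{lemma}

\begin{proof}
We induct on the number of pairs that $\lambda$ and $\mu$ order differently. If there is such a
pair, then there is one, say $\{p,q\}$, with no $\lambda$-label between $\lambda(p)$ and
$\lambda(q)$. By hypothesis it is not a cover. Let $\lambda'$ be $\lambda$ with the labels of $p$
and $q$ swapped. This changes the comparison of $p$ with $q$ and no other, so
$W_{\lambda'}=W_\mu$ by induction.

Given $\pi\in\cL(Q)$, exchange $p$ and $q$ if they are neighbors in $\pi$, and do nothing
otherwise. This is an involution $\pi\mapsto\pi'$ on $\cL(Q)$, because comparable neighbors in a
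linear extension form a cover. In the first case, $\pi$ under $\lambda$ and $\pi'$ under
$\lambda'$ have the same word of labels. In the second, no comparison of neighbors changes. Thus
$\des_\lambda(\pi)=\des_{\lambda'}(\pi')$, and $W_\lambda=W_{\lambda'}$.
\end{proof}

In particular, all natural labelings of $Q$ have the same polynomial, which we call $W_Q(x)$.

For $I\subseteq Q$, let $\lambda^+$ be obtained by adding to the labels on $I$ a constant so large
that they exceed all other labels, and let $\lambda^-$ be obtained by subtracting it. Passing from
$\lambda^+$ to $\lambda^-$ rotates the largest labels to the bottom.

\begin{lemma}[Rotating]\label{lem:rotate}
If $I$ contains all minimal elements of $Q$ and no maximal element, then
\[
  \des_{\lambda^+}(w)=\des_{\lambda^-}(w)+1
\]
for every linear extension and every maximal chain $w$. In particular,
$W_{\lambda^+}(x)=x\,W_{\lambda^-}(x)$.
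\end{lemma}

\begin{proof}
A step of $w$ that leaves $I$ is a descent only for $\lambda^+$, a step that enters $I$ is a
descent only for $\lambda^-$, and the two labelings agree on all other steps. Since $w$ starts in
$I$ and ends outside $I$, it leaves once more than it enters.
\end{proof}

\begin{example}
Take $Q=[2]\times[3]$, $\lambda=\id\times132$ and $I=[2]\times\{1,2\}$. Then $\lambda^+$ and
$\lambda^-$ order $Q$ as $\id\times231$ and $\id\times123$ do. Four swaps lead from $\lambda$ to
$\lambda^+$, and only the swap of $(2,1)$ with $(1,3)$ moves any linear extension. On canon
permutations the two lemmas act as follows, with descent numbers in parentheses.
\[
\begin{array}{ccccc}
 \sigma=132 & \text{swap} & \sigma=231 & \text{rotate} & \sigma=123\\ \hline
 113322\ (1) & \mapsto & 223311\ (1) & \mapsto & 112233\ (0)\\
 113232\ (2) & \mapsto & 223131\ (2) & \mapsto & 112323\ (1)\\
 131322\ (2) & \mapsto & 232311\ (2) & \mapsto & 121233\ (1)\\
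 131232\ (2) & \mapsto & 231231\ (2) & \mapsto & 123123\ (1)\\
 132132\ (3) & \mapsto & 232131\ (3) & \mapsto & 121323\ (2)
\end{array}
\]
\end{example}

\begin{remark}
Both moves have antecedents. For shuffles of two permutations, the involution in
Lemma~\ref{lem:swap} was used by Baker-Jarvis and Sagan \cite{BS}. Lemma~\ref{lem:rotate} is a
form of the familiar fact that a cyclic shift of the values preserves the number of cyclic
descents, in the sense of Cellini \cite{C}. The effect of the two moves on the Hasse diagram,
oriented by the labels, is an instance of Pretzel's pushing down of vertices \cite{P}.
\end{remark}

\section{Descent Polynomials of Canon Labelings}\label{sec:canon}

Let $\Omega_Q(s)$ count the order-preserving maps $Q\to\{0,\dots,s\}$. The \emph{$h^*$-polynomial}
of $Q$ is defined by
\[
  \sum_{s\ge0}\Omega_Q(s)\,x^s=\frac{h^*_Q(x)}{(1-x)^{N+1}}\,.
\]
It is classical \cite[Theorem~3.15.8]{S2} that this is another name for $W_Q(x)$. For
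completeness, here is the usual argument. Fix a natural labeling, and list the fibers of an
order-preserving map $Q\to\{0,\dots,s\}$ in turn, each by increasing label, separated by $s$ bars.
We obtain a linear extension with $s$ bars in its $N+1$ gaps, at least one at each descent. Every
such arrangement comes from exactly one map, which sends $q$ to the number of bars on its left.
The series above therefore equals $W_Q(x)/(1-x)^{N+1}$, that is,
\begin{equation}\label{eq:hstar}
  h^*_Q(x)=W_Q(x)\,.
\end{equation}

We now alternate our two moves. The resulting identity is \cite[Corollary~3.4]{BD}, which is
derived there from the shift theorem.

\begin{proposition}\label{prop:shift}
If every maximal chain of $Q$ has $k$ descents under $\lambda$, then $W_\lambda(x)=x^k\,W_Q(x)$.
\end{proposition}

\begin{proof}
If $k=0$, then $\lambda$ is natural. Otherwise, let $I$ be the set of elements that can be reached
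from a minimal element by a saturated chain without descents. It contains all minimal elements
and, as $k>0$, no maximal element. A cover $p\prec q$ with $p\in I$ and $q\notin I$ is descending,
by the definition of $I$. There is no cover $p\prec q$ with $p\notin I$ and $q\in I$: we could
then reach $q$ from minimal elements both with descents (through $p$) and without, and a common
continuation would give two maximal chains with different numbers of descents.

Hence $\lambda$ and $\lambda^+$ have the same descending covers, and Lemmas~\ref{lem:swap}
and~\ref{lem:rotate} give
\[
  W_\lambda(x)=W_{\lambda^+}(x)=x\,W_{\lambda^-}(x)\,.
\]
By Lemma~\ref{lem:rotate}, every maximal chain has $k-1$ descents under $\lambda^-$, so we are
done by induction on $k$.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose that every maximal chain of $P$ has $k$ descents under $\omega$. Then
\[
  C_n^{P,\omega}(x)=x^k\,A_n(x)\,h^*_{P\times[n]}(x)\,.
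\]
If in addition $P$ is graded of rank $r$, then
$x^{mn-1-r+2k}\,C_n^{P,\omega}(\tfrac1x)=C_n^{P,\omega}(x)$.
\end{theorem}

The case $k=0$ is Theorem~\ref{thm:main}.

\begin{proof}
Under $\omega\times\sigma$, a cover $(p,j)\prec(q,j)$ is descending exactly when
$\omega(p)>\omega(q)$, and a cover $(p,j)\prec(p,j+1)$ exactly when $\sigma(j)>\sigma(j+1)$. A
maximal chain of $P\times[n]$ traverses a maximal chain of $P$ in its first coordinate and all of
$[n]$ in its second, so it has $k+\des(\sigma)$ descents. By Proposition~\ref{prop:shift}
and~\eqref{eq:hstar},
\[
  W_{\omega\times\sigma}(x)=x^{k+\des(\sigma)}\,h^*_{P\times[n]}(x)\,,
\]
and summing over $\sigma$ gives the product formula.

For the second claim we complement the labels, as in the proof of \cite[Theorem~4.2]{BD}. Put
$\bar\omega:=m+1-\omega$ and $\bar\sigma:=n+1-\sigma$. Then
$\bar\omega\times\bar\sigma=mn+1-\omega\times\sigma$, which interchanges descents and ascents.
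Every maximal chain of $P$ has $r-k$ descents under $\bar\omega$, so the product formula, applied
to both $\bar\omega$ and $\omega$, yields
\[
  x^{mn-1}\,C_n^{P,\omega}(\tfrac1x)=C_n^{P,\bar\omega}(x)=x^{r-2k}\,C_n^{P,\omega}(x)\,.
  \qedhere
\]
\end{proof}

\section{Bijections for Palindromicity}\label{sec:bij}

The proof of Proposition~\ref{prop:shift} is bijective. Given a natural labeling $\nu$, composing
the exchanges from Lemma~\ref{lem:swap} gives a bijection $\Phi:\cL(Q)\to\cL(Q)$ with
$\des_\nu(\Phi(\pi))=\des_\lambda(\pi)-k$; the rotations leave $\pi$ untouched.

Our first application is Stanley's theorem on graded posets. Farley \cite{F} proved it bijectively
by means of the involution principle, and Elizalde \cite{E3} gave direct bijections for
rectangular and truncated staircase tableaux.

\begin{corollary}
Let $Q$ be graded of rank $r$, with a natural labeling $\nu$. For $\lambda=-\nu$, the map $\Phi$
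sends the linear extensions with $d$ descents under $\nu$ bijectively to those with $N-1-r-d$
descents under $\nu$.
\end{corollary}

\begin{proof}
Every maximal chain has $r$ descents under $-\nu$, and $\des_{-\nu}(\pi)=N-1-\des_\nu(\pi)$.
\end{proof}

For the second application, let $Q$ be obtained by deleting some edges $(p,j)\prec(p,j+1)$ from
the Hasse diagram of $P\times[n]$. Its \emph{dissonant canon polynomial} is
$C^{Q,\omega}(x):=\sum_{\sigma\in S_n}W_{\omega\times\sigma}(x)$, computed on $Q$. The following
symmetry is \cite[Theorem~4.2]{BD}, where the question of a bijective proof is raised.

\begin{corollary}
If $P$ is graded of rank $r$ and every maximal chain of $P$ has $k$ descents under $\omega$, then
\[
  x^{mn-1-r+2k}\,C^{Q,\omega}(\tfrac1x)=C^{Q,\omega}(x)\,,
\]
and this identity is realized by complementing $\sigma$ and exchanging neighbors in $\pi$.
\end{corollary}

\begin{proof}
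If $k>0$, choose $I\subseteq P$ as in the proof of Proposition~\ref{prop:shift}, and let
$\omega':P\to[m]$ order $P$ as $\omega^-$ does. Each copy of $P$ is intact in $Q$, so $I\times[n]$
contains all minimal elements of $Q$ and no maximal element. The covers between $I\times[n]$ and
its complement are the $(p,j)\prec(q,j)$ with $p\in I$, $q\notin I$ and $p\prec q$, and these are
descending. With respect to $I\times[n]$, the labeling $(\omega\times\sigma)^+$ therefore has the
same descending covers as $\omega\times\sigma$, and $(\omega\times\sigma)^-$ has the same ones as
$\omega'\times\sigma$. Our two lemmas give $W_{\omega\times\sigma}=x\,W_{\omega'\times\sigma}$.

After $k$ such steps and a last use of Lemma~\ref{lem:swap}, we have
$C^{Q,\omega}=x^k\,C^{Q,\nu}$ for any natural $\nu:P\to[m]$. Likewise
$C^{Q,\bar\omega}=x^{r-k}\,C^{Q,\nu}$. Finally, $(\sigma,\pi)\mapsto(\bar\sigma,\pi)$ shows that
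$x^{mn-1}\,C^{Q,\omega}(\frac1x)=C^{Q,\bar\omega}(x)$.
\end{proof}

\end{document}
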